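\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\dt}[2]{\langle #1,#2\rangle}

\title{Optimal Discrepancy Bounds from Row and Column Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansal, Laddha and Vempala bounded the discrepancy of a matrix in terms of its column norms and the norms of its rows on subsets of columns. We determine the worst-case discrepancy under their hypotheses, up to an absolute constant and for all values of the parameters, and attain it by a deterministic polynomial-time algorithm. The bound contains Spencer's theorem and the recently proved Koml\'os bound. We also show that if the Lovett--Meka entropy condition holds on every subset of columns, then a full coloring costs only a factor $O(\log\log n)$ more than the partial coloring guarantee, and that this factor is necessary.
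\end{abstract}

\section{Introduction}
Let $A$ be a real $m\times n$ matrix with rows $a_i$ and columns $A^j$. Its discrepancy is
\[
\disc(A)=\min_{x\in\{-1,1\}^n}\|Ax\|_\infty .
\]
Most methods for bounding it color the columns gradually. They depend on the column norms $\|A^j\|_2$ and on the row norms $\|a_i\|_S=(\sum_{j\in S}a_i(j)^2)^{1/2}$ on the set $S$ of uncolored columns. We ask exactly how much these quantities imply. Logarithms are natural unless a base is shown, and $\lesssim$ hides an absolute constant.

\paragraph{Partial coloring.}
Spencer \cite{Spe} proved the bound $O(\sqrt{n\log(2m/n)})$ for $m\ge n$ and entries in $[-1,1]$. In the form given by Lovett and Meka \cite{LM}, his method colors half of a set $S$ of fractional variables, with error $O(\Delta_i)$ in row $i$, provided that
\begin{equation}\label{eq:entropy}
\sum_{i=1}^m\exp\big(-\Delta_i^2/\|a_i\|_S^2\big)\le |S|/16 .
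\end{equation}
Rows that vanish on $S$ contribute zero. If \eqref{eq:entropy} holds for every $S$, iteration gives a full coloring with errors $O(\Delta_i\log n)$. Blocking the long rows in the walk of Bansal and Garg \cite{BG} reduces the loss to $O(\sqrt{\log n})$.

\paragraph{The Koml\'os problem.}
For columns of norm at most $L$, Banaszczyk \cite{Bana} proved the bound $O(L\sqrt{\log n})$, which Bansal and Jiang \cite{BJ} lowered to $\widetilde O(L\log^{1/4}n)$. In September 2026, Guo, Fang and Lu \cite{GFLa} proved the conjectured bound $O(L)$; see \cite{KL} for an elementary proof. Building on work of Guillen and Kobzar \cite{GK}, they then gave a polynomial-time algorithm \cite{GFLb}. It has since been simplified \cite{Ban}, and its constant and running time have been improved \cite{Li,AS}.

\paragraph{The unified bound.}
Bansal, Laddha and Vempala \cite{BLV} handle both settings with one walk. Their main theorem assumes that $\|A^j\|_2\le L$, $|a_i(j)|\le M$ and $\|a_i\|_S^2\le |S|\,h(|S|)$ for a non-increasing function $h$. It gives $\disc(A)\le 5b_0+2M$ for every $p>1$, where
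\begin{equation}\label{eq:blv}
b_0=\min\Big\{\sqrt{8(p+1)(48m)^{1/p}\beta},\ 250L\sqrt{\log(2m)}\Big\},\qquad
\beta=\int_2^n h(t)\,t^{-1/p}\,dt .
\end{equation}
By \cite{GFLa}, the second term can now be replaced by $O(L)$. Two losses remain. The first term adds up contributions from all sizes of $S$, as iterated partial coloring does. Also, the minimum uses the row and column hypotheses separately, although together they imply more.

\subsection{Our results}
We remove both losses. Call $H:[n]\to(0,\infty)$ a \emph{profile} if $H(s)$ is non-decreasing and $H(s)^2/s$ is non-increasing. Let $\mathcal A(m,n,L,H)$ be the class of $m\times n$ matrices with
\[
\|A^j\|_2\le L\ \text{ for all } j,\qquad \|a_i\|_S\le H(|S|)\ \text{ for all $i$ and all nonempty } S .
\]
The hypotheses of \cite{BLV} describe exactly this class, for the profile $H(s)^2=\min\{sM^2,\min_{s\le t\le n}t\,h(t)\}$, with $t$ ranging over integers.

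\begin{thm}[Main theorem]\label{thm:main}
For $m,n\ge1$, $L>0$ and a profile $H$, let
\[
\Gamma=\max_{1\le s\le\min(m,n)}H(s)\sqrt{\min\Big\{s,\ \log\Big(1+\frac ms\Big),\ \log\Big(1+\frac{L^2}{H(s)^2}\Big)\Big\}} .
\]
\begin{enumerate}
\item[(i)] For every $A\in\mathcal A(m,n,L,H)$, a coloring $x\in\{-1,1\}^n$ with $\|Ax\|_\infty\lesssim\Gamma$ can be found in deterministic polynomial time.
\item[(ii)] Some $A\in\mathcal A(m,n,L,H)$ has $\disc(A)\gtrsim\Gamma$.
\end{enumerate}
\end{thm}

Running times in this paper count exact operations on real numbers, including square roots, exponentials and logarithms. We have not optimized constants.

\paragraph{Comparison with earlier bounds.}
Since $\log(1+u)\le u$, we have $\Gamma\le L$, which is the Koml\'os bound. The profile $H(s)=\sqrt s$ gives Spencer's bound. To compare with \eqref{eq:blv}, note that $\beta\ge H(s)^2s^{-1/p}/3$ for $s\ge3$, and that $p(m/s)^{1/p}\ge\log(em/s)\ge\log(1+m/s)$ for $s\le m$. The terms of $\Gamma$ with $s\le2$ are at most $2M$. Hence $\Gamma\le\max\{b_0,2M\}$ for every $p$.

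The improvement is unbounded, even after the Koml\'os bound is substituted in \eqref{eq:blv}. Take $m=n$, $M=1$, $L=\sqrt n$ and $h(t)=1/(t\log(en/t))$ on $[1,n]$. Then $pn^{1/p}\beta\ge\int_2^n dt/t$ for every $p$, so that bound is $\Omega(\sqrt{\log n})$, whereas $\Gamma\le1$.

\paragraph{Bounded rows and columns.}
The following special case shows the gain from using both hypotheses at once.

\begin{cor}\label{cor:rc}
If all rows of $A$ have norm at most $R$ and all columns have norm at most $L$, then $\disc(A)\lesssim R\sqrt{\log(1+L^2/R^2)}$.
\end{cor}

For sets of size at most $r$, with each element in at most $k$ sets, this reads $O(\sqrt{r\log(1+k/r)})$. It contains Spencer's bound and the bound $O(\sqrt k)$ conjectured by Beck and Fiala \cite{BF}. It also sharpens the local lemma bound $O(\sqrt{r\log(2rk)})$; see \cite{Har} for a weighted version of the latter. For $k=r\log r$ it gives $O(\sqrt{r\log\log r})$, where the last two bounds give $O(\sqrt{r\log r})$.

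\paragraph{Full colorings from the entropy condition.}
Theorem \ref{thm:main} pays only for the worst size of $S$. One might hope for the same whenever partial coloring applies. This fails, and we determine by how much.

\begin{thm}\label{thm:entropy}
Let $n\ge16$ and $\Delta_1,\dots,\Delta_m>0$, and suppose that \eqref{eq:entropy} holds for every $S\subseteq[n]$. Then one can find in deterministic polynomial time an $x\in\{-1,1\}^n$ with
\[
|\dt{a_i}{x}|\lesssim\Delta_i\log\log n\qquad\text{for all } i .
\]
For infinitely many $n$, there is a matrix that satisfies the hypothesis with all $\Delta_i=3$ and has discrepancy at least $\log\log n$.
\end{thm}

\paragraph{A rounding theorem.}
Both upper bounds rest on a strengthening of the Koml\'os bound in which short rows receive small errors. Define
\[
\omega(r)=r\sqrt{\log(e/r)}\quad(0<r\le1),\qquad \omega(r)=1\quad(r\ge1).
\]
Then $\omega(r)$ is non-decreasing and $\omega(r)/r$ is non-increasing. Call thresholds $\rho_1,\dots,\rho_m>0$ \emph{admissible} if, for every $S$, at most $|S|/10$ rows have $\|a_i\|_S>\rho_i$. Thresholds with $\rho_i\ge\|a_i\|_2$ are always admissible.

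\begin{thm}\label{thm:round}
There is an absolute constant $C$ with the following property. Given $A$ with columns of norm at most $1$, admissible thresholds $\rho_i$ and $x_0\in[-1,1]^n$, one can find in deterministic polynomial time an $x\in\{-1,1\}^n$ such that $y=A(x-x_0)$ satisfies
\[
|y_i|\le C\,\omega(\rho_i)\ \text{ for all } i,\qquad\text{and}\qquad
\sum_{i=1}^m\exp\Big(\frac{y_i^2}{C\|a_i\|_2^2}\Big)\le2m .
\]
A zero row contributes $1$ to the sum.
\end{thm}

\paragraph{Sources of the method.}
The proof of Theorem \ref{thm:round} adapts the algorithm of Guo, Fang and Lu \cite{GFLb}. The weighted Gram matrix of squared entries, the diagonal term that pays for rows entering it, the removal of dominant entries and the curvature argument of Lemma \ref{lem:direction} are theirs. Blocking large rows goes back to \cite{BF}, and potentials with a concave correction appear in \cite{LRR,BLV,BJ,GK}.

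We make three changes. A row's weight restarts at a smaller value whenever its norm halves, and all restarts are paid for in advance. A second potential gives the exponential moment bound. Finally, we use a resolvent in place of the top eigenvalue. Sections \ref{sec:app} and \ref{sec:entropy} use only the statement of Theorem \ref{thm:round}.

\section{The Framework}\label{sec:framework}
This section proves Theorem \ref{thm:round}. A point $x$ moves from $x_0$ towards a vertex of the cube in small steps. While the remaining norm of a row is about $\sigma$, the row carries an exponential weight that starts at $\sigma^3$. Keeping this weight bounded limits the error at that scale to $O(\omega(\sigma))$, and these errors have a convergent sum. We stop a high weight from growing by a linear constraint, so the task is to keep the number of high weights well below the number of alive variables.

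\subsection{The General Setup}
\paragraph{Normalization.}
Delete the zero rows. Admissibility for singletons gives $|a_i(j)|\le\rho_i$. Whenever $\rho_i<m^{-1/2}$, scale up $a_i$ and $\rho_i$ together until $\rho_i=m^{-1/2}$. The squared column norms are now at most $2$. Divide all rows and thresholds by $6$, and put $r_i=\min\{\rho_i,1\}$. Then
\begin{equation}\label{eq:normal}
\|A^j\|_2^2\le\tfrac1{16},\qquad |a_i(j)|\le r_i,\qquad \tfrac1{6\sqrt m}\le r_i\le1 .
\end{equation}
Each row was multiplied by some $\kappa\ge1/6$, and $\omega(\kappa\rho)/\kappa\le6\omega(\rho)$. So it suffices to prove the theorem for the new matrix.

\paragraph{Exponential factors.}
For $c\in\R^n$ and $x\in[-1,1]^n$, let
\[
Z_c(x)=\prod_j\big(\cosh c(j)+x(j)\sinh c(j)\big).
\]
This is $\mathbb E\,e^{\dt cX}$ for independent signs $X(j)$ with means $x(j)$. Jensen's inequality and Hoeffding's lemma give $e^{\dt cx}\le Z_c(x)\le e^{\dt cx+\|c\|_2^2/2}$. Fix $\alpha=1/50$, and for $z\in[-1,1]^n$ define $F_{c,z}(x)=(Z_c(x)/Z_c(z))^\alpha$. Then
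\begin{equation}\label{eq:Flower}
F_{c,z}(z)=1,\qquad F_{c,z}(x)\ge\exp\big(\alpha\dt c{x-z}-\alpha\|c\|_2^2/2\big).
\end{equation}
The gradient $g$ of $\log Z_c$ has entries $g(j)=\sinh c(j)/(\cosh c(j)+x(j)\sinh c(j))$, and the Hessian is $-\mathrm{diag}(g(j)^2)$. Hence $F=F_{c,z}$ is log-concave, and its derivatives in a direction $v$ are
\begin{equation}\label{eq:Fder}
F'=\alpha F\dt gv,\qquad F''=\alpha F\Big(\alpha\dt gv^2-\sum_j g(j)^2v(j)^2\Big).
\end{equation}

\paragraph{Rows and phases.}
Let $V=\{j:|x(j)|<1\}$ be the set of alive variables, and let $\nu=|V|$. Every row is initially declared \emph{large}. At the start and after every move, we update $V$ and perform the following \emph{cleanup}.
\begin{enumerate}
\item A large row with $\|a_i\|_V\le r_i$ stops being large and receives the tracked set $T_i=V$.
\item For each row that is not large, replace $T_i$ by $T_i\cap V$. Then, as long as some $j\in T_i$ has $|a_i(j)|>\|a_i\|_{T_i}/10$, \emph{discard} that $j$ from $T_i$.
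\item If now $\|a_i\|_{T_i}\le r_i/\sqrt n$, discard all of $T_i$ and call the row \emph{finished}.
\end{enumerate}
A row that is neither large nor finished is \emph{active}. Its \emph{scale} $\sigma_i$ is the number of the form $2^{-k}r_i$, with $k\ge0$ an integer, such that $\sigma_i/2<\|a_i\|_{T_i}\le\sigma_i$. A \emph{phase} of the row is a maximal period with a fixed scale. Scales only decrease.

Suppose that a phase of row $i$ begins at the point $z$, with scale $\sigma$ and tracked set $P$. Throughout this phase the row has the two \emph{weights}
\[
w_{i,\pm}(x)=\sigma^3F_{\pm c,z}(x),\qquad c=\frac{\sqrt{\log(e/\sigma)}}{\sigma}\;a_i|_P ,
\]
where $a_i|_P$ equals $a_i$ on $P$ and zero elsewhere. Note that $\|c\|_2^2\le\log(e/\sigma)$. A weight is \emph{high} if it is at least $160$.

For an active row, define $b_i\in\R^V$ by $b_i(j)=a_i(j)^2/\sigma_i^2$ on the current set $T_i$, and zero elsewhere. After cleanup,
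\begin{equation}\label{eq:b}
\tfrac14<\|b_i\|_1\le1,\qquad \|b_i\|_2^2\le\|b_i\|_\infty\|b_i\|_1\le\tfrac1{100}\|b_i\|_1^2 .
\end{equation}

\paragraph{Potential functions.}
Let $\tau_i$ be $2r_i$ for a large row, $\sigma_i$ for an active row and $0$ for a finished row. It bounds the sum of the scales of the row's future phases. Define the $V\times V$ matrices
\[
W=\sum_{i\text{ active}}(w_{i,+}+w_{i,-})\,b_ib_i^\top,\qquad
D=\mathrm{diag}\Big(2\sum_i\tau_ia_i(j)^2\Big)_{j\in V},\qquad Q=W+D .
\]
All three are positive semidefinite and entrywise nonnegative, and $D\preceq I/4$ by \eqref{eq:normal}. The first potential is
\[
\Phi=\sup_{u\in\R^V,\ u\ge0}\big(2\dt{\one}{u}-\|u\|_2^2+u^\top Qu\big).
\]
By the Perron--Frobenius theorem, $Q$ has a nonnegative unit top eigenvector, and its entries sum to at least $1$. Taking $u$ to be a multiple of it shows that
\begin{equation}\label{eq:gap}
\Phi\le2n\quad\Longrightarrow\quad\|Q\|\le1-\tfrac1{2n}.
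\end{equation}
Whenever $\|Q\|<1$, the unconstrained maximizer $(I-Q)^{-1}\one=\sum_{k\ge0}Q^k\one$ is nonnegative, so $\Phi=\one^\top(I-Q)^{-1}\one$.

The second potential is
\[
\Psi(x)=\sum_{i=1}^m\sum_{k=-K}^Ke^{-\alpha k^2}F_{ka_i/\|a_i\|_2,\,x_0}(x),\qquad K=\Big\lceil\sqrt{\log(15m)/\alpha}\,\Big\rceil .
\]
Before the first cleanup we have $Q=D$, so $\Phi\le4n/3$. Also $\Psi(x_0)\le(1+\sqrt{50\pi})m\le14m$. We will maintain
\begin{equation}\label{eq:inv}
\Phi\le2n,\qquad\Psi\le15m,\qquad\text{every weight is at most }320 .
\end{equation}

\subsection{Algorithm and Analysis}
Derivatives are taken with $V$, the tracked sets and the phases held fixed. The step size $\delta\le1$ is an inverse polynomial in $m$ and $n$, specified in Appendix \ref{app:step}.

\medskip\noindent\textbf{Algorithm 1.} Set $x=x_0$ and clean up. While $\nu\ge4$, repeat the following.
\begin{enumerate}
\item Find a unit vector $v\in\R^V$ that is orthogonal to all large rows, to the gradients of all high weights, and to $\nabla\Phi$ and $\nabla\Psi$, and along which $\Phi''\le0$ and $\Psi''\le0$. Choose its sign so that $\dt xv\ge0$.
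\item Move to $x+tv$, where $t\le\delta$ is as large as possible subject to staying in the cube. Clean up.
\end{enumerate}
Finally, round the at most three alive variables to their nearest signs.

\paragraph{Plan of the proof.}
Lemma \ref{lem:cleanup} shows that cleanup does no harm, and Lemma \ref{lem:direction} shows that $v$ exists. Lemma \ref{lem:bounded} then gives \eqref{eq:inv}, from which we read off the errors.

\begin{lem}[Cleanup]\label{lem:cleanup}
Cleanup does not increase $\Phi$.
\end{lem}
\begin{proof}
It suffices to show that $u^\top Qu$ does not increase for any $u\ge0$ supported on the new set $V$. Put $q_i=\sum_ja_i(j)^2u(j)^2$. Row $i$ contributes $2\tau_iq_i$ to $u^\top Qu$, and a further $(w_{i,+}+w_{i,-})\dt{b_i}u^2$ if it is active.

If the row stays large, its contribution is unchanged, and if it is finished, its contribution is zero. If it stays in the same phase, the only change is that entries of $b_i$ may drop to zero. Suppose that it begins a phase with scale $\sigma$. The old value of $\tau_i$ was at least $2\sigma$, so the old contribution was at least $4\sigma q_i$. By Cauchy--Schwarz, $\dt{b_i}u^2\le\|b_i\|_1q_i/\sigma^2\le q_i/\sigma^2$ for the new $b_i$. So the new contribution is at most $2\sigma q_i+2\sigma^3q_i/\sigma^2=4\sigma q_i$.
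\end{proof}

We need the following lemma of Bansal and Garg, which is also used in \cite{BLV}.

\begin{lem}[\cite{BG}]\label{lem:bg}
Let $g_f\in\R^\nu$ and $p_f\ge0$ be finite families, and let $\gamma>0$. On some subspace of codimension at most $\gamma\nu$,
\[
\gamma\sum_fp_f\dt{g_f}v^2\le\sum_fp_f\sum_jg_f(j)^2v(j)^2 .
\]
\end{lem}
\begin{proof}
Let $U=\sum_fp_fg_fg_f^\top$, and let $U_0$ be its diagonal part. Coordinates on which $U_0$ vanishes affect neither side and may be ignored. The positive semidefinite matrix $U_0^{-1/2}UU_0^{-1/2}$ has trace at most $\nu$, so at most $\gamma\nu$ of its eigenvalues exceed $1/\gamma$. Require $U_0^{1/2}v$ to be orthogonal to their eigenvectors.
\end{proof}

\begin{lem}[Update direction]\label{lem:direction}
If $\nu\ge4$ and $\Phi\le2n$ after cleanup, then the vector $v$ in Algorithm 1 exists and can be found in polynomial time.
\end{lem}
\begin{proof}
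Index the weights by $f=(i,\pm)$. Write $b_f=b_i$, and let $g_f$ be the corresponding gradient in \eqref{eq:Fder}, restricted to $V$. By \eqref{eq:gap} we have $\|W\|\le1$, and so
\begin{equation}\label{eq:total}
\sum_fw_f\|b_f\|_1^2=\one^\top W\one\le\nu .
\end{equation}
By \eqref{eq:b}, each high weight contributes at least $10$ to this sum, so there are at most $\nu/10$ of them. A large row has $\|a_i\|_V>\rho_i$ or $\|a_i\|_V>1$. By admissibility and \eqref{eq:normal}, there are at most $\nu/10+\nu/16$ large rows.

By \eqref{eq:Fder} and Lemma \ref{lem:bg} with $\gamma=\alpha$, we have $\Psi''\le0$ on a subspace of codimension at most $\nu/50$.

For $\Phi$, let $\mathcal R=(I-Q)^{-1}$ and $u=\mathcal R\one$. Only the weights depend on $x$, so
\[
\Phi''=u^\top W''u+2(W'u)^\top\mathcal R\,(W'u).
\]
By \eqref{eq:b} and \eqref{eq:total}, $\mathrm{tr}\,W\le\nu/100$. Thus at most $\nu/25$ eigenvalues of $W$ exceed $1/4$. As $D\preceq I/4$, at most $\nu/25$ eigenvalues of $Q$ exceed $1/2$. Require $W'u$, which is linear in $v$, to be orthogonal to the corresponding eigenvectors of $Q$. Then $(W'u)^\top\mathcal R(W'u)\le2\|W'u\|_2^2$.

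Let $B$ have columns $\sqrt{w_f}\,b_f$, so that $BB^\top=W$ and $\|B\|\le1$. By \eqref{eq:Fder}, $W'u=B\xi$ with $\xi_f=\alpha\sqrt{w_f}\dt{g_f}v\dt{b_f}u$. Hence $\|W'u\|_2\le\|\xi\|_2$, and
\[
\Phi''\le\alpha\sum_fw_f\dt{b_f}u^2\Big(5\alpha\dt{g_f}v^2-\sum_jg_f(j)^2v(j)^2\Big).
\]
By Lemma \ref{lem:bg} with $\gamma=5\alpha$, at most $\nu/10$ further constraints make this nonpositive. So $\Phi''\le0$ on a subspace of codimension at most $\nu/25+\nu/10$.

Including $\nabla\Phi$ and $\nabla\Psi$, the total codimension is at most
\[
\Big(\frac1{10}+\frac1{10}+\frac1{16}+\frac1{50}+\frac1{25}+\frac1{10}\Big)\nu+2<0.43\nu+2<\nu .
\]
To compute $v$, diagonalize each of the two Hessians by completing squares. This gives for each a nonpositive subspace of maximum dimension. Intersect these subspaces with the linear constraints of Algorithm 1.
\end{proof}

\begin{lem}[Bounded potentials]\label{lem:bounded}
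Algorithm 1 makes at most $2n/\delta^2$ moves, and \eqref{eq:inv} holds before and after each move.
\end{lem}
\begin{proof}
A move of length $t$ increases $\|x\|_2^2$ by at least $t^2$, and a move shorter than $\delta$ freezes a variable. So there are at most $n/\delta^2+n\le2n/\delta^2$ moves.

We prove \eqref{eq:inv} by induction. By Lemma \ref{lem:step}, a move increases $\Phi$ by at most $\delta^2/(4n)$ and $\Psi$ by at most $m\delta^2/(2n)$, and it at most doubles each weight. Cleanup does not increase $\Phi$ or change $\Psi$. Hence $\Phi\le4n/3+1/2\le2n$ and $\Psi\le14m+m$ throughout. A weight starts at $\sigma^3\le1$. If it is not high before a move, it is at most $320$ afterwards. If it is high, it cannot increase, because it is log-concave and its derivative along $v$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:round}]
Fix a row $i$. It incurs no error while it is large. Consider one of its phases, with scale $\sigma$ and initial tracked set $P$, during which $x$ moves from $z$ to $z'$. Both weights are at most $320$ at $z'$, so \eqref{eq:Flower} gives
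\[
\frac{\sqrt{\log(e/\sigma)}}\sigma\,\big|\dt{a_i|_P}{z'-z}\big|\le\frac1\alpha\log\frac{320}{\sigma^3}+\frac12\log\frac e\sigma .
\]
Thus $|\dt{a_i|_P}{z'-z}|\lesssim\omega(\sigma)$. Since $\omega(2^{-k}r_i)\le2^{-k}\sqrt{1+k}\,\omega(r_i)$, these terms sum to $O(\omega(r_i))$ over all phases.

The sets $P$ are nested. So the moves of a coordinate $j$ not yet accounted for form a final segment of the walk, and contribute at most $2|a_i(j)|$. They contribute nothing unless $j$ was discarded. Discarding $j$ in step 2 of cleanup lowers $\|a_i\|_{T_i}$ by at least $a_i(j)^2/(2\|a_i\|_{T_i})\ge|a_i(j)|/20$, so these entries have total absolute value at most $20r_i$. Those discarded in step 3 have total at most $r_i$, by Cauchy--Schwarz. The final rounding costs at most $3r_i$. Altogether $|y_i|\lesssim\omega(r_i)=\omega(\rho_i)$.

For the second assertion, let $\zeta_i=\dt{a_i}{x-x_0}/\|a_i\|_2$ just before the final rounding. By \eqref{eq:Flower} and \eqref{eq:inv},
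\[
\sum_i\sum_{k=-K}^K\exp\big(\alpha(k\zeta_i-\tfrac32k^2)\big)\le15m .
\]
The terms $k=\pm K$ show that $|\zeta_i|\le3K$. So an integer $k$ nearest to $\zeta_i/3$ lies in $[-K,K]$, and it satisfies $k\zeta_i-\frac32k^2\ge\zeta_i^2/6-3/8$. Hence $\sum_ie^{\alpha\zeta_i^2/6}\le16m$. The final rounding changes $\zeta_i$ by at most $\sqrt3$, after which $\sum_ie^{\alpha\zeta_i^2/12}\le17m$. By Jensen's inequality, $\frac1m\sum_ie^{\alpha\zeta_i^2/60}\le17^{1/5}<2$.
\end{proof}

\section{Applications to Row Profiles}\label{sec:app}
\subsection{Bounded Rows and Columns}
Suppose that the rows have norm at most $R$ and the columns have norm at most $L$. Apply Theorem \ref{thm:round} to $A/L$ with $\rho_i=R/L$. It rounds any $x_0$ with error
\begin{equation}\label{eq:rc}
\|A(x-x_0)\|_\infty\le CL\,\omega(R/L)\lesssim R\sqrt{\log(1+L^2/R^2)} .
\end{equation}
The last step uses $\log(eL/R)\le2\log(1+L^2/R^2)$ when $R\le L$, and $R^2\log(1+L^2/R^2)\ge L^2\log2$ when $R>L$. Taking $x_0=0$ proves Corollary \ref{cor:rc}.

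\subsection{General Profiles}
\paragraph{Proof outline.}
We sort the columns by norm and cut them into $O(\log\log m)$ blocks, each of which can be rounded with error $O(\Gamma)$. The difficulty is to keep these errors from adding up. We round the longest columns first, and mark a row once its accumulated error passes a fixed multiple of $\Gamma$. The exponential moment bound shows that very few rows are marked at any stage. They are so few that their errors in later stages can be made to decay geometrically.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Scale so that $\Gamma=1$. By Gaussian elimination, find a vertex $x_0$ of $\{x\in[-1,1]^n:Ax=0\}$. It has at most $m$ fractional coordinates. Keep only their columns, and let $n\le m$ now denote their number. It suffices to round $x_0$ with error $O(1)$. Order the columns by non-increasing norm.

For each $s\le n$, at least one of the following holds:
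\[
\text{(a) } sH(s)^2\le1,\qquad
\text{(b) } H(s)^2\log\Big(1+\frac ms\Big)\le1,\qquad
\text{(c) } H(s)^2\log\Big(1+\frac{L^2}{H(s)^2}\Big)\le1 .
\]
Let $s_0$ be the largest $s\le n$ satisfying (a) or (c), or $0$ if there is none. The first $s_0$ coordinates can be rounded with error $O(1)$. In case (a) any rounding works, by Cauchy--Schwarz. In case (c) use \eqref{eq:rc} with $R=H(s_0)$. So assume that $s_0<n$. Then (b) holds for all $s_0<s\le n$.

\paragraph{The blocks.}
For $k\ge0$, let
\[
B_k=\{j: s_0<j\le n,\ 2^k\le\log(em/j)<2^{k+1}\},\qquad\sigma_k^2=2^{1-k},\qquad E_k=\exp(2^{k+1}).
\]
From now on, block indices range only over nonempty blocks. For $j\in B_k$ we have $j>em/E_k$. Moreover, (b) and $\log(em/j)\le2\log(1+m/j)$ give $H(j)\le\sigma_k$. Taking $j=\max B_k$, we obtain
\begin{equation}\label{eq:rows}
\|a_i\|_S\le\sigma_k\quad\text{for all $i$, if $S=B_k$ or } |S|\le m/E_k .
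\end{equation}
Taking $j=n$ shows that $\|a_i\|_2^2\le2$ for all $i$. Since the columns are sorted,
\begin{equation}\label{eq:cols}
\|A^j\|_2^2\le2m/j\le E_k\qquad\text{for } j\in B_k .
\end{equation}

We round the blocks in order of decreasing index. Let $y^k\in\R^m$ be the error from $B_k$. We will ensure that
\begin{equation}\label{eq:psi}
\|y^k\|_\psi\le C_1\sigma_k,\qquad C_1=\sqrt{3C},
\end{equation}
where $\|y\|_\psi=\inf\{t>0:\frac1m\sum_ie^{y_i^2/t^2}\le2\}$ is the sub-Gaussian Orlicz norm.

\paragraph{Marking rows.}
Suppose that $B_k$ has just been rounded, and that \eqref{eq:psi} has held so far. Put $Y^k_i=\sum_{q\ge k}|y_i^q|$. Let $I_k$ be the set of unmarked rows with $Y_i^k>16C_1$, and mark them. The triangle inequality gives $\|Y^k\|_\psi\le C_1\sum_{q\ge k}\sigma_q\le4C_1\sigma_k$. By Markov's inequality,
\[
|I_k|\le2m\exp(-16/\sigma_k^2)=2mE_k^{-4}.
\]
Let $J_k=\{j:\sum_{i\in I_k}a_i(j)^2>1/E_k\}$. Every row has squared norm at most $2$, and $E_k\ge e^2$, so
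\[
|J_k|\le2|I_k|E_k\le4mE_k^{-3}\le m/E_k .
\]
By \eqref{eq:rows}, every row has norm at most $\sigma_k$ on $J_k$.

\paragraph{Rounding one block.}
When we reach $B_\ell$, the disjoint sets $I_k$ with $k>\ell$ are known. Form a matrix on the columns $B_\ell$ with the following rows:
\begin{enumerate}
\item $(3E_\ell)^{-1/2}a_i|_{B_\ell}$ for each $i\in[m]$, with threshold $(3E_\ell)^{-1/2}\sigma_\ell$;
\item $(3E_\ell)^{-1/2}a_i|_{B_\ell\cap J_k}$ for each $k>\ell$ and $i\in I_k$, with threshold $(3E_\ell)^{-1/2}\sigma_k$;
\item $2^ka_i|_{B_\ell\setminus J_k}$ for each $k>\ell$ and $i\in I_k$, with threshold $2^{k+1}$.
\end{enumerate}
Each threshold is at least the norm of its row, so the thresholds are admissible. By \eqref{eq:cols}, each of the first two groups contributes at most $1/3$ to any squared column norm. By the definition of $J_k$, the third contributes at most $\sum_{k\ge1}4^k/E_k<1/3$. So we may round $B_\ell$ by Theorem \ref{thm:round}.

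The matrix has at most $3m$ rows. Keeping only the first group in the exponential moment bound gives $\sum_{i=1}^m\exp((y_i^\ell)^2/(C\sigma_\ell^2))\le6m$. As $6^{1/3}<2$, Jensen's inequality yields \eqref{eq:psi} for $\ell$.

The bounds for the individual rows in the first group give
\begin{equation}\label{eq:all}
|y_i^\ell|\le C\sigma_\ell\sqrt{\log(e\sqrt{3E_\ell}/\sigma_\ell)}\lesssim1\qquad\text{for all } i .
\end{equation}
Adding those for the other two groups gives, for $i\in I_k$ with $k>\ell$,
\begin{equation}\label{eq:marked}
|y_i^\ell|\le C\sigma_k\sqrt{\log(e\sqrt{3E_\ell}/\sigma_k)}+C2^{-k}\lesssim2^{-k/2}\big(2^{\ell/2}+\sqrt k\big).
\end{equation}

\paragraph{The total error.}
A row that is never marked has $\sum_q|y_i^q|\le16C_1$. If $i\in I_k$, then the blocks before $B_k$ contribute at most $16C_1$, and $B_k$ contributes $O(1)$ by \eqref{eq:all}. By \eqref{eq:marked}, the later blocks contribute at most a constant times
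\[
\sum_{\ell<k}2^{-k/2}\big(2^{\ell/2}+\sqrt k\big)\lesssim1+k^{3/2}2^{-k/2}\lesssim1 .\qedhere
\]
\end{proof}

\subsection{A Matching Lower Bound}
We rescale the classical examples that show Spencer's bound to be tight.

\begin{lem}\label{lem:classic}
For integers $1\le s\le m'$, some $m'\times s$ matrix with entries in $[-1,1]$ has discrepancy $\gtrsim\sqrt{s\min\{s,\log(1+m'/s)\}}$.
\end{lem}
\begin{proof}
We use the standard lower bound on binomial tails: for an absolute constant $\kappa>0$ and all $1\le u\le s$, a sum of $s$ independent uniform signs has absolute value at least $\sqrt{us}$ with probability at least $e^{-\kappa u}$.

If $m'/s\ge e^\kappa$, let $u=\min\{s,\kappa^{-1}\log(m'/s)\}$ and take a uniformly random sign matrix. Its discrepancy is below $\sqrt{us}$ with probability at most $2^s\exp(-m'e^{-\kappa u})\le(2/e)^s<1$. If $m'/s<e^\kappa$, take a Hadamard matrix whose order is a power of two in $(s/2,s]$, and pad it with zeros. By orthogonality its discrepancy is at least $\sqrt{s/2}$.
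\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $s$ attain the maximum in $\Gamma$. Put $\sigma=\min\{H(s),L\}$ and $m'=\lfloor\min\{m,sL^2/\sigma^2\}\rfloor$, so that $m'\ge s$. Multiply the matrix of Lemma \ref{lem:classic} by $\sigma/\sqrt s$, and pad it with zeros to size $m\times n$.

The squared column norms are at most $m'\sigma^2/s\le L^2$. On any $t$ columns, a row has squared norm at most $H(s)^2\min\{t/s,1\}\le H(t)^2$, because $H$ is a profile. So the matrix lies in $\mathcal A(m,n,L,H)$. Its discrepancy is $\gtrsim\sigma\sqrt{\min\{s,\log(1+m'/s)\}}$. If $H(s)>L$, this is $\gtrsim L\ge\Gamma$. Otherwise $\sigma=H(s)$ and $m'/s\ge\frac12\min\{m/s,L^2/H(s)^2\}$, so it is again $\gtrsim\Gamma$.
\end{proof}

\section{Full Colorings from the Entropy Condition}\label{sec:entropy}
We now prove Theorem \ref{thm:entropy}. The hypothesis does not give a useful bound on the column norms. Instead we split $A$ into $O(\log\log n)$ pieces, in which longer columns come with shorter rows, and color all the pieces at once.

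\subsection{Splitting the Matrix}
Delete the zero rows, and divide row $i$ by $\Delta_i$, so that all $\Delta_i=1$. Condition \eqref{eq:entropy} for singletons gives $|a_i(j)|\le1$. For general $S$ and $\sigma>0$ it gives
\begin{equation}\label{eq:count}
\#\{i:\|a_i\|_S>\sigma\}\le e^{1/\sigma^2}|S|/16,\qquad\text{and so}\qquad\#\{i:\|a_i\|_S>2\}\le|S|/10 .
\end{equation}

\begin{lem}\label{lem:split}
For every $\sigma>0$, one can find in polynomial time sets $T_1,\dots,T_m\subseteq[n]$ such that
\[
\|a_i\|_{T_i}\le\sigma\ \text{ for all } i,\qquad
\sum_{i:\,j\notin T_i}a_i(j)^2\le e^{1/\sigma^2}+2\log n\ \text{ for all } j .
\]
\end{lem}
\begin{proof}
Fix $S$ and $t\ge16$, and let $N(t)$ be the number of rows with $\|a_i\|_S^2>t$. Form $S'$ by keeping each element of $S$ independently with probability $16/t$. For each of these rows, $\|a_i\|_{S'}^2$ has mean $\mu>16$ and variance at most $\mu$. By Chebyshev's inequality, it exceeds $4$ with probability at least $1-\mu/(\mu-4)^2\ge8/9$. Taking expectations in \eqref{eq:count} for $S'$ gives $\frac89N(t)\le1.6|S|/t$, so $N(t)\le2|S|/t$. As $\|a_i\|_S^2\le n$,
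\[
\sum_{i:\,\|a_i\|_S>\sigma}\|a_i\|_S^2\le16\,\#\{i:\|a_i\|_S>\sigma\}+\int_{16}^nN(t)\,dt\le\big(e^{1/\sigma^2}+2\log n\big)|S| .
\]
Hence every nonempty $S$ contains a column $j$ with $\sum_{i:\|a_i\|_S>\sigma}a_i(j)^2\le e^{1/\sigma^2}+2\log n$.

Start from $S=[n]$ and remove such columns one at a time. Let $T_i$ be the first set in this sequence on which $a_i$ has norm at most $\sigma$. If $j\notin T_i$, then row $i$ had norm greater than $\sigma$ on the set from which $j$ was removed. This gives the column bound.
\end{proof}

\subsection{Bounding the Discrepancy}
\begin{proof}[Proof of the upper bound in Theorem \ref{thm:entropy}]
Let $K=\lceil\log_2\sqrt{\log n}\,\rceil$. For $0\le k\le K$, apply Lemma \ref{lem:split} with $\sigma=2^{-k}$ to get sets $T_{i,k}$, and put $D_k=\exp(4^k)+2\log n$. Assign the entry $a_i(j)$ to piece $k$, where $k$ is the least index with $j\notin T_{i,k}$. If there is no such index, assign it to piece $K+1$. This writes $a_i=\sum_{k=0}^{K+1}a_i^{(k)}$. For $k\le K$, piece $k$ has squared column norms at most $D_k$. For $k\ge1$, it has row norms at most $2^{1-k}$.

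Put $\mu_k=(2^{k+2}D_k)^{-1/2}$ and $\pi_i=n^{-1}\exp(-1/\|a_i\|_2^2)$. Condition \eqref{eq:entropy} for $S=[n]$ gives $\sum_i\pi_i\le1/16$. Form a matrix with the following rows:
\begin{enumerate}
\item $\mu_ka_i^{(k)}$ for each $i$ and $0\le k\le K$, with threshold $2^{1-k}\mu_k$;
\item each nonzero $a_i^{(K+1)}$, rescaled to have norm $\sqrt{\pi_i}$, with threshold $\sqrt{\pi_i}$.
\end{enumerate}
Its squared column norms are at most $\sum_k2^{-k-2}+1/16<1$. Only a row with $k=0$ can exceed its threshold on a set $S$, and only if $\|a_i\|_S>2$. So the thresholds are admissible by \eqref{eq:count}.

Apply Theorem \ref{thm:round} with $x_0=0$. For $k\le K$ we obtain
\[
|\dt{a_i^{(k)}}x|\lesssim2^{-k}\sqrt{\log(e2^k/\mu_k)}\lesssim2^{-k}\sqrt{4^k+\log\log n}\le1+2^{-k}\sqrt{\log\log n}.
\]
For the last piece, $\|a_i^{(K+1)}\|_2\le\min\{\|a_i\|_2,(\log n)^{-1/2}\}$, and therefore
\[
|\dt{a_i^{(K+1)}}x|\lesssim\|a_i^{(K+1)}\|_2\sqrt{1+\log n+1/\|a_i\|_2^2}\lesssim1 .
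\]
Summing over the pieces gives $|\dt{a_i}x|\lesssim K+\sqrt{\log\log n}\lesssim\log\log n$.
\end{proof}

\subsection{The Loss is Necessary}
The example is a weighted tree matrix, of the kind Kunisky \cite{Kun} used to bound the Koml\'os constant from below.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:entropy}]
Take the complete binary tree of height $d\ge5$, with the leaves at height $0$. The rows are the leaves and the columns are the $n=2^d-1$ internal nodes. For a node $j$ at height $\ell$, let $a_i(j)$ be $1/\ell$ if leaf $i$ lies in the left subtree of $j$, $-1/\ell$ if it lies in the right subtree, and $0$ otherwise.

Given a coloring $x$, walk down from the root, turning left at $j$ exactly when $x(j)=1$. The leaf $i$ that is reached has $\dt{a_i}x=\sum_{\ell=1}^d1/\ell\ge\log d\ge\log\log n$.

It remains to check \eqref{eq:entropy} with $\Delta_i=3$. Fix $S$, and charge each row that does not vanish on $S$ to its lowest ancestor in $S$. If that ancestor has height $\ell$, then $\|a_i\|_S^2\le\sum_{q\ge\ell}q^{-2}\le2/\ell$. At most $2^\ell$ rows are charged to this ancestor, and together they contribute at most $2^\ell e^{-9\ell/2}\le1/16$. Summing over $S$ gives \eqref{eq:entropy}.
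\end{proof}

\appendix
\section{Appendix: Choosing the step size}\label{app:step}
Every scale in Section \ref{sec:framework} satisfies $\sigma_i>r_i/\sqrt n\ge1/(6\sqrt{mn})$. So every vector $c$ that occurs in a weight or in $\Psi$ has
\[
\|c\|_\infty\le c_*:=\max\Big\{\Big\lceil\sqrt{\log(15m)/\alpha}\,\Big\rceil,\ \sqrt{\log(6e\sqrt{mn})}\Big\}.
\]
Put $G=\sqrt n\,e^{2c_*}$ and $\delta=1/(10^4n^6G^3)$. Since $c_*=O(\sqrt{\log(2mn)})$, both $G$ and $1/\delta$ are polynomially bounded.

\begin{lem}\label{lem:step}
Suppose that \eqref{eq:inv} holds before a move of Algorithm 1. Then the move at most doubles each weight, increases $\Phi$ by at most $\delta^2/(4n)$, and increases $\Psi$ by at most $m\delta^2/(2n)$.
\end{lem}
\begin{proof}
Throughout the cube, $|g(j)|\le e^{2|c(j)|}$, so $\|g\|_2\le G$. The $k$th derivative of $\log Z_c$ along the unit vector $v$ is $(-1)^{k-1}(k-1)!\sum_jg(j)^kv(j)^k$, which has absolute value at most $(k-1)!\,G^k$. As $\alpha^3+3\alpha^2+2\alpha\le1$, every factor $F$ satisfies $|F^{(k)}|\le G^kF$ for $k=1,2,3$. In particular, it grows by a factor at most $e^{G\delta}\le2$ during the move.

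Since $\|W\|\le1$ and $\Psi\le15m$ at the start, it follows that along the move
\[
\|Q^{(k)}\|\le2G^k\quad(k=1,2,3),\qquad|\Psi'''|\le30mG^3 .
\]
By \eqref{eq:gap} and $2G\delta\le1/(4n)$, we have $\|Q\|\le1-1/(4n)$ along the move. So $\mathcal R=(I-Q)^{-1}$ has norm at most $4n$. From
\[
\mathcal R'''=\mathcal RQ'''\mathcal R+3\mathcal RQ''\mathcal RQ'\mathcal R+3\mathcal RQ'\mathcal RQ''\mathcal R+6\mathcal RQ'\mathcal RQ'\mathcal RQ'\mathcal R
\]
we get $|\Phi'''|\le n\|\mathcal R'''\|\le14000\,n^5G^3$. At the start of the move, both potentials have zero first derivative and nonpositive second derivative. By Taylor's theorem, $\Phi$ increases by at most $2400n^5G^3\delta^3\le\delta^2/(4n)$, and $\Psi$ by at most $5mG^3\delta^3\le m\delta^2/(2n)$.
\end{proof}

\end{document}
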